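# Orthogonal Gaussian Process Calibration: The Limiting Posterior, an Impossibility Theorem, and an Efficient Remedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orthogonal Gaussian process (OGP) prior was introduced to identify the calibration parameter of an imperfect computer model. The large sample behavior of its posterior has been an open problem, which we solve here. The posterior is asymptotically a mixture of normal laws with explicit weights, with one component at every critical point of the $L_2$ loss, saddle points and maxima included. It is consistent for all physical systems if and only if the computer model is affine. When the prior variance is learned from the data, the posterior selects a single critical point, which may be a local maximum. The difficulty extends beyond the OGP: for a non-affine model, no fixed prior with a conditionally centered Gaussian discrepancy can learn both the calibration parameter and the physical system. We then construct a Gaussian discrepancy prior, depending on the sample size, that learns both. Its posterior satisfies an efficient Bernstein–von Mises theorem at the global minimizer with no smoothness assumption on the physical system. With a hyperprior on its variance, it also predicts at the adaptive minimax rate over a range of Sobolev classes.

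## 1 Introduction

Calibration uses physical measurements to choose the unknown inputs of a computer model. The measurements are $y_i=\eta(x_i)+e_i$, and the physical system is written as

$$\eta(x)=y^s(x,\theta)+\delta(x),$$

where $y^s$ is the computer model, $\theta$ the calibration parameter and $\delta$ the discrepancy. Since Kennedy and O'Hagan (2001), the standard Bayesian analysis has put a prior on $\theta$ and a centered Gaussian process prior on $\delta$. The data cannot separate these two terms. Tuo and Wu (2015, 2016) therefore defined the target as the minimizer of the $L_2$ distance between $\eta$ and $y^s(\cdot,\theta)$, and estimated it efficiently.

Two kinds of Bayesian method aim at this target. The first kind leaves the Kennedy–O'Hagan model. Xie and Xu (2021) project posterior draws of $\eta$ onto the computer model, and prove a Bernstein–von Mises (BvM) theorem when the prior matches the smoothness of $\eta$. Chakraborty et al. (2024) project draws of the discrepancy instead. The second kind keeps a joint model, with a user-specified prior on $\theta$, and changes the covariance of $\delta$. The OGP of Plumlee (2017) makes $\delta$ orthogonal to the gradient of the computer model. The scaled Gaussian process of Gu and Wang (2018) shrinks the $L_2$ norm of $\delta$.

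The theory available for the OGP concerns point estimates. Tuo (2019) showed that some local minimizer of a closely related projected kernel criterion is efficient, and left the role of the determinant in the OGP likelihood unresolved. Gu and Wang (2018) observed that this likelihood has modes at local maxima of the loss. Wang (2022) proved that the projected kernel criterion has the same limit at all local extrema of the loss, and repaired the point estimator with an $L_2$ penalty. These results do not determine the posterior, because a tie at leading order leaves the posterior odds to terms of lower order. Xie and Xu (2021) posed its asymptotic characterization as an open problem. Behind that problem lies a broader one: can any Gaussian process model of the discrepancy give valid inference for the $L_2$ parameter?

This paper answers both questions.

a) **The limiting posterior.** The OGP posterior is close in total variation to an explicit normal mixture over all critical points of the loss. It is consistent for every physical system exactly when the computer model is affine.

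b) **Learned variance.** With a hyperprior on the variance, all the mass moves to the critical point whose discrepancy has the smallest reproducing kernel norm. The posterior can then be normal at scale $n^{-1/2}$ around the wrong value.

c) **Impossibility.** For a non-affine model, every fixed prior with a conditionally centered Gaussian discrepancy fails in calibration or in prediction, however its covariance depends on $\theta$ and on hyperparameters.

d) **A remedy.** Combining orthogonality with a shrinkage of relative size $n^{-1/2}$ gives a joint Gaussian model with an efficient BvM theorem at the global minimizer and adaptive minimax prediction.

Section 2 defines the priors, Section 3 states the results, and Section 4 gives two examples in closed form. Section 5 discusses the scope of the results. All proofs are in the Appendix.

## 2 Problem Formulation

### 2.1 Background

The data $\mathcal D_n=(x_i,y_i)_{i=1}^n$ satisfy $y_i=\eta_0(x_i)+e_i$. The design points are i.i.d. from a law $\mu$ whose support is an infinite compact set $\Omega\subset\mathbb R^p$. The errors are i.i.d. $\mathrm N(0,\sigma^2)$ and independent of the design, and $\sigma$ is known. We assume $\eta_0\in L_2(\mu)$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of that space.

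The parameter space $\Theta\subset\mathbb R^q$ is compact and convex, with nonempty interior. Put

$$f_\theta=y^s(\cdot,\theta),\qquad g_\theta=\frac{\partial f_\theta}{\partial\theta},\qquad W_\theta=\int g_\theta g_\theta^{\mathrm T}\,d\mu,\qquad L(\theta)=\|\eta_0-f_\theta\|^2 .$$

The posterior of $\theta$ is *consistent* at $\eta_0$ if $\Pi\{L(\theta)-\min L>t\mid\mathcal D_n\}\to0$ in probability for every $t>0$.

We call $\eta_0$ *regular* if $\nabla L$ vanishes somewhere in $\Theta$, and each of its zeros is an interior point with nonsingular Hessian. There are then finitely many critical points $\theta_1,\dots,\theta_J$, with Hessians $V_1,\dots,V_J$.

Let $E$ be the closed span in $L_2(\mu)$ of the differences $f_\theta-f_{\theta'}$. The model is *affine* if $\dim E=q$, that is, if it is linear in some $q$ functions of $\theta$ up to a fixed offset.

### 2.2 Orthogonal Gaussian Process Priors

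Fix a covariance function $\Psi$ and numbers $\tau>0$ and $\kappa\ge0$. Let $X=(x_1,\dots,x_n)$ and $K=[\Psi(x_i,x_j)]$. Tilt the law $\mathrm{GP}(0,\tau^2\Psi)$ by the factor $\exp\{-\kappa\sum_i\delta(x_i)^2/(2\sigma^2)\}$. The result is a centered Gaussian process with covariance

$$\Psi_{\tau,\kappa}(x,x')=\tau^2\Psi(x,x')-\kappa\tau^4\,\Psi(x,X)(\sigma^2I+\kappa\tau^2K)^{-1}\Psi(X,x').$$

This is the discretized scaled process of Gu and Wang (2018).

Our prior draws $\theta$ from a density $\pi$, and then draws $\delta$ from $\mathrm{GP}(0,\Psi_{\tau,\kappa})$ conditioned on

$$Z_\theta:=\int\delta\,g_\theta\,d\mu=0 .$$

The choice $\kappa=0$ is Plumlee's OGP. We call the choice $\kappa=n^{-1/2}$ the *scaled OGP*.

Suppose for a moment that the constraint is omitted. Given $\theta$, let $\mathrm N(0,\Sigma_\theta)$ and $\mathrm N(m_\theta,S_\theta)$ be the prior and posterior laws of $Z_\theta$. Applying Bayes' rule to the jointly Gaussian pair $(y,Z_\theta)$, as in the Savage–Dickey ratio (Dickey, 1971), gives the joint density under the constrained prior:

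$$p(\theta,y\mid\tau)=\pi(\theta)\;\mathrm N\big(y;f_\theta(X),\sigma^2I+\Psi_{\tau,\kappa}(X,X)\big)\;\frac{\mathrm N(0;m_\theta,S_\theta)}{\mathrm N(0;0,\Sigma_\theta)} .\tag{2.1}$$

The $n\times n$ matrices here do not depend on $\theta$, and evaluating (2.1) requires no optimization.

## 3 Theoretical Properties

Let $\mathbb H$ be the reproducing kernel Hilbert space of $\Psi$, with inner product $\langle\cdot,\cdot\rangle$. The following conditions are assumed throughout.

- **A1.** $\Psi$ is continuous, $\mathbb H$ is dense in $L_2(\mu)$, and for some $\gamma\in(0,1/2)$ we have $\|h\|_\infty\le C\|h\|^{1-\gamma}\|h\|_{\mathbb H}^{\gamma}$ for all $h\in\mathbb H$.
- **A2.** The map $\theta\mapsto f_\theta$ is twice continuously differentiable from a neighborhood of $\Theta$ into $\mathbb H$, and $W_\theta$ is positive definite on $\Theta$.
- **A3.** The density $\pi$ is continuous and positive on $\Theta$.

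**Remark 1** (Matérn kernels). Let $\mu$ be uniform on $[0,1]^p$ and let $\Psi$ be the Matérn kernel of smoothness $\alpha$. Then $\mathbb H$ is the Sobolev space $H^{\alpha+p/2}$ (Tuo and Wu, 2016, Corollary 1). By the Gagliardo–Nirenberg inequality, A1 holds with $\gamma=p/(2\alpha+p)$ whenever $\alpha>p/2$. This is the setting of Xie and Xu (2021).

For an interior critical point $\theta_j$ with nonsingular Hessian $V_j$, define the normal law

$$\mathcal N_{jn}=\mathrm N\Big(\theta_j+\frac2nV_j^{-1}\sum_{i=1}^ne_i\,g_{\theta_j}(x_i),\ \frac{4\sigma^2}{n}V_j^{-1}W_{\theta_j}V_j^{-1}\Big).$$

At the global minimizer, this law is centered at an efficient estimator and has the efficient covariance (Tuo and Wu, 2015). Also put

$$\Gamma_\theta=\iint g_\theta(x)\Psi(x,x')g_\theta(x')^{\mathrm T}\,d\mu(x)\,d\mu(x').$$

Our first result describes the OGP posterior.

**Theorem 1** (Limiting posterior). *Let $\kappa=0$, let $\tau$ be fixed, and let $\eta_0\in L_2(\mu)$ be regular. Let $\hat\eta$ be the posterior mean of $\eta$ under the prior $\eta\sim\mathrm{GP}(0,\tau^2\Psi)$. Then*

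$$\Big\|\Pi(\theta\in\cdot\mid\mathcal D_n)-\sum_{j=1}^Jw_{jn}\mathcal N_{jn}\Big\|_{\mathrm{TV}}\to0$$

*in probability, where the weights sum to one and*

$$w_{jn}\propto\pi(\theta_j)\,\frac{(\det\Gamma_{\theta_j})^{1/2}}{|\det V_j|}\,\exp\Big\{-\frac{\|\hat\eta-f_{\theta_j}\|_{\mathbb H}^2}{2\tau^2}\Big\}.$$

*If $\eta_0\in\mathbb H$, the weights converge in probability to the strictly positive numbers obtained by replacing $\hat\eta$ with $\eta_0$.*

The weights involve neither the values $L(\theta_j)$ nor the signs of the eigenvalues of $V_j$. Thus orthogonality produces the efficient shape near each critical point, but gives no preference to the best one.

**Corollary 1** (Consistency criterion). *Let $\kappa=0$ and let $\tau$ be fixed. If the model is affine, the posterior of $\theta$ is consistent at every $\eta_0\in L_2(\mu)$. Otherwise it is inconsistent at every $\eta_0$ in a nonempty open subset of $\mathbb H$.*

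In applications $\tau$ is usually estimated. The next theorem shows that this removes the multimodality, but not necessarily in favor of the correct mode.

**Theorem 2** (Learned variance). *Let $\kappa=0$. Give $\tau$ a fixed prior $\rho$ on a bounded interval $(0,\bar\tau]$, independent of $\theta$, such that $\rho([t/2,t])\ge e^{-C/t^2}$ for all small $t$. Let $\eta_0\in\mathbb H$ be regular, with $\eta_0\ne f_\theta$ for all $\theta\in\Theta$. Suppose that a unique index $j^\circ$ minimizes $\|\eta_0-f_{\theta_j}\|_{\mathbb H}$. Then, in probability,*

$$\|\Pi(\theta\in\cdot\mid\mathcal D_n)-\mathcal N_{j^\circ n}\|_{\mathrm{TV}}\to0 .$$

The condition on $\rho$ allows uniform priors, and truncated half-Cauchy or inverse-gamma priors.

One might hope to repair the OGP by choosing a better covariance. No fixed choice works.

**Theorem 3** (Impossibility). *Consider any prior that depends on neither $n$ nor the design. Assume that, given $\theta$ and an arbitrary hyperparameter $\zeta$, the discrepancy is a centered Gaussian element of $L_2(\mu)$. If the model is not affine, at least one of the following holds.*

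*(i) The posterior of $\theta$ is inconsistent on a set of physical systems of positive prior probability.*

*(ii) For every $\eta_0$ in an open dense subset of $L_2(\mu)$, some neighborhood of $\eta_0$ has posterior probability zero for all $n$.*

Theorem 3 covers the Kennedy–O'Hagan prior, the OGP and the projected kernel prior, with any hyperpriors. It also covers discrepancy priors that become centered Gaussian after conditioning. Examples are Student processes, deep Gaussian processes, sums of trees with Gaussian leaves, and neural networks with a Gaussian output layer.

The word "affine" cannot be dropped. For an affine model, the OGP is consistent for $\theta$ at every $\eta_0$ by Corollary 1, and for $\eta$ at every regular $\eta_0$ by Theorem 1 and Lemma 4 below.

A successful prior must therefore give up the Gaussian form of the discrepancy, as projected calibration does, or change with the experiment. Our last result shows that the second option suffices.

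**Theorem 4** (Efficiency and adaptation). *Let $\kappa=n^{-1/2}$. Suppose that $L$ has a unique minimizer $\theta_*$, which is interior and has a positive definite Hessian. Nothing is assumed about other critical points.*

*(a) Let $\tau$ be fixed and let $\eta_0\in L_2(\mu)$. Then the posterior of $\eta$ is consistent in $L_2(\mu)$, and*

$$\|\Pi(\theta\in\cdot\mid\mathcal D_n)-\mathcal N_{*n}\|_{\mathrm{TV}}\to0\quad\text{in probability}.\tag{3.1}$$

*(b) In the setting of Remark 1, with $\alpha>p/2$, give $\epsilon=\sigma^2/\{(1+\kappa)n\tau^2\}$ the uniform prior on*

$$\mathcal G_n=\big\{2^{-k}:\ k\in\mathbb N,\ \ n^{-1/(2\gamma)}\log n\le2^{-k}\le n^{-1/(1+\gamma)}\big\}.$$

*If $\eta_0\in H^\beta$ for some $\beta\in(p/2,\alpha+p/2]$, then (3.1) holds, and for every $M_n\to\infty$,*

$$\Pi\big(\|\eta-\eta_0\|>M_nn^{-\beta/(2\beta+p)}\mid\mathcal D_n\big)\to0\quad\text{in probability}.$$

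The prior in (b) does not depend on $\beta$, and the rate is minimax (Stone, 1982). By (3.1), equal-tailed credible intervals for the coordinates of $\theta_*$ have asymptotically exact coverage.

**Remark 2** (Origins). Wang (2022) combined orthogonality with an $L_2$ penalty for point estimation. Without orthogonality, the rate established for the scaled process by Gu, Xie and Wang (2022) is slower than $n^{-1/2}$. Adaptation through the prior variance was studied in the white noise model by Szabó, van der Vaart and van Zanten (2013). The proof of Theorem 3 starts from the idea behind Doob's (1949) consistency theorem.

## 4 Examples

### 4.1 A Perfect Computer Model

Take the setting of Remark 1 with $p=1$. Let $f_\theta(x)=\sqrt2\cos(2\pi x-\theta)$, with a uniform prior on $\Theta=[-\pi/2,3\pi/2]$. Let $\eta_0=f_0$, so that there is no discrepancy at all.

Then $L(\theta)=2-2\cos\theta$. Its critical points are the true value $0$ and the global maximizer $\pi$, and they share the same $|V_j|$ and $\Gamma_{\theta_j}$. By Theorem 1, the OGP posterior odds of the worst parameter against the true one converge to

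$$\exp\big(-2\|f_0\|_{\mathbb H}^2/\tau^2\big).$$

For large $\tau$, almost half of the mass stays at the worst parameter as $n\to\infty$.

### 4.2 Concentration at a Local Maximum

Let $\phi_1,\phi_2$ be $L_2$-orthonormal eigenfunctions of $\Psi$, with eigenvalues $0<\lambda_1<\lambda_2$. Choose $u$ with $1/2<u<\lambda_2/\lambda_1-1/2$. Put

$$f_\theta=\theta\phi_1+\theta^2\phi_2,\qquad \eta_0=v\phi_1+u\phi_2,\qquad\Theta=[-\sqrt u,\sqrt u\,].$$

For $v=0$, the loss has a local maximum at $0$ and minima at $\pm(u-1/2)^{1/2}$. The corresponding values of $\|\eta_0-f_{\theta_j}\|_{\mathbb H}^2$ satisfy

$$\frac{u^2}{\lambda_2}<\frac{u-1/2}{\lambda_1}+\frac1{4\lambda_2}.$$

For small $v\neq0$, the minimizer becomes unique and this ordering persists. By Theorem 2, the OGP posterior with learned variance concentrates at the local maximum, and the coverage of its credible intervals tends to zero.

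In both examples, the scaled OGP satisfies (3.1).

## 5 Conclusion and Discussion

The OGP imposes the first-order condition for a minimum, and its posterior accordingly charges every solution of that condition. Global optimality is a family of one-sided linear inequalities on $\delta$, which a Gaussian law can satisfy only by being degenerate. This is the source of Theorem 3. The scaled OGP enforces global optimality gradually. Its shrinkage costs $\exp(-C\sqrt n)$ at inferior critical points, which is enough to remove them but too weak to affect the $n^{-1/2}$ scale.

Theorem 4 needs less of the physical system than the BvM theorem of Xie and Xu (2021), although A2 asks somewhat more of the computer model. We have treated $\sigma$ and the computer model as known. Theorems 1, 2 and 4 also keep the range parameter of the kernel fixed. The limits are pointwise in $\eta_0$, and we do not claim uniformity over systems whose two best local minima are nearly tied.

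## Appendix

## A Auxiliary Results

We rescale so that $\sigma=1$. Write $P_n$ for the empirical measure of the design, $P=\mu$, and $(\cdot,\cdot)_n$ for the empirical inner product. Put $\Psi_x=\Psi(\cdot,x)$. Define operators $T$ and $T_n$ on $\mathbb H$ by $\langle Th,k\rangle=(h,k)$ and $\langle T_nh,k\rangle=(h,k)_n$. The operator $T$ is injective, because $\mu$ has support $\Omega$, and it has infinite rank. Let $\nu_i$ denote the eigenvalues of $K/n$; the nonzero ones are those of $T_n$. Put

$$c=1+\kappa,\quad\epsilon=\frac1{cn\tau^2},\quad B=(T_n+\epsilon)^{-1},\quad A=\Big(I+\frac K{n\epsilon}\Big)^{-1},\quad\|h\|_\epsilon^2=\|h\|^2+\epsilon\|h\|_{\mathbb H}^2 .$$

A function multiplied by $A$ stands for its vector of values at the design points. For $z\in\mathbb R^n$, let $\hat z=Bn^{-1}\sum_iz_i\Psi_{x_i}$ be the ridge fit, and set $\hat\eta=\hat y$. For $h\in\mathbb H$, the representer theorem gives

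$$z^{\mathrm T}Az=\min_{k\in\mathbb H}\{|z-k(X)|^2+n\epsilon\|k\|^2_{\mathbb H}\},\quad z^{\mathrm T}Ah=n\epsilon\langle\hat z,h\rangle,\quad h^{\mathrm T}Ah=n\epsilon\langle T_nBh,h\rangle.\tag{A.1}$$

Without the orthogonality constraint, the residual $r_\theta=y-f_\theta(X)$ has precision matrix $(\kappa I+A)/c$. The posterior of $\delta$ then has covariance operator $B/(cn)$ and mean $d_\theta/c$, where

$$d_\theta=\hat r_\theta=\hat\eta-f_\theta+\epsilon Bf_\theta .$$

With $v_\theta=BTg_\theta$, it follows that

$$m_\theta=\frac{(d_\theta,g_\theta)}c,\qquad S_\theta=\frac{(g_\theta,v_\theta^{\mathrm T})}{cn},\qquad\Sigma_\theta=\big\langle Tg_\theta,(\kappa nT_n+\tau^{-2})^{-1}Tg_\theta^{\mathrm T}\big\rangle .$$

Formula (2.1) becomes

$$p(\theta,y\mid\tau)=(2\pi)^{-n/2}\pi(\theta)\Big(\frac{\det\Sigma_\theta}{\det S_\theta}\Big)^{1/2}\exp\Big\{-\frac\Lambda2-\frac{Q(\theta)}{2c}-\frac12m_\theta^{\mathrm T}S_\theta^{-1}m_\theta\Big\},\tag{A.2}$$

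where $Q(\theta)=\kappa|r_\theta|^2+r_\theta^{\mathrm T}Ar_\theta$ and $\Lambda=-\log\det\{(\kappa I+A)/c\}$. Since $\|T_n\|\le\sup_x\Psi(x,x)$, we always have

$$0\le\Lambda\le-\log\det A,\qquad\det\Sigma_\theta/\det S_\theta\le(1+C/\epsilon)^q .\tag{A.3}$$

The first two lemmas use operator estimates of the kind familiar from kernel ridge regression (Caponnetto and De Vito, 2007).

**Lemma 1.** *Let $a=a_n$ satisfy $a^{-\gamma}=o(\sqrt n)$, and let $u_n$ be a deterministic bounded sequence in $L_2(\mu)$. There is $\zeta_n=O_P\{(a^{-\gamma}/n)^{1/2}\}=o_P(n^{-1/4})$ such that, for all $h,k\in\mathbb H$,*

$$|(P_n-P)(hk)|\le\zeta_n\|h\|_{\mathbb H}\|k\|_a,\qquad|(e,k)_n|+|(P_n-P)(u_nk)|\le\zeta_n\|k\|_a .$$

*With probability tending to one, simultaneously for all $\epsilon\ge a$,*

$$\tfrac12(T+\epsilon)\le T_n+\epsilon\le2(T+\epsilon),\qquad\sup_x\langle\Psi_x,B\Psi_x\rangle+\operatorname{tr}(T_nB)+\Lambda\lesssim\epsilon^{-\gamma}.\tag{A.4}$$

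*Proof.* By A1 and Young's inequality, $\|h\|_\infty^2\lesssim\epsilon^{-\gamma}\|h\|_\epsilon^2$ for every $\epsilon>0$. Thus evaluation at a point has squared norm $O(a^{-\gamma})$ for $\|\cdot\|_a$, and squared norm $O(1)$ for $\|\cdot\|_{\mathbb H}$.

Each form in the first display is a centered i.i.d. average in a Hilbert space; for the bilinear form we use the Hilbert–Schmidt norm. Its expected squared norm is $O(a^{-\gamma}/n)$, which proves the first claim.

The same computation, with $\|\cdot\|_a$ in both arguments, gives $|(P_n-P)h^2|\le O_P(a^{-\gamma}/\sqrt n)\|h\|_a^2$. This yields the operator inequalities, and hence the bound on $\langle\Psi_x,B\Psi_x\rangle$. Finally, $\operatorname{tr}(T_nB)=P_n\langle\Psi_x,B\Psi_x\rangle$, and $-\log\det A=\int_\epsilon^\infty\operatorname{tr}\{T_n(T_n+t)^{-1}\}\,dt/t$. ∎

Define

$$D(\epsilon)=\min_{h\in\mathbb H}\{\|\eta_0-h\|^2+\epsilon\|h\|_{\mathbb H}^2\}.$$

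This function is nondecreasing, and by A1 it tends to zero with $\epsilon$. Call a deterministic sequence of intervals $[a,b]$ *admissible* if $a^{-\gamma}=o(\sqrt n)$ and one of the following holds:

- $a=b\asymp1/n$;
- $b=o(n^{-1/2})$ and $D(b)=O(n^{-1/2})$.

**Lemma 2.** *Uniformly over $\epsilon$ in an admissible interval and over $\theta\in\Theta$:*

*(i) $\|\hat\eta-\eta_0\|^2=O_P\{a^{-\gamma}/n+D(b)\}$ and $\epsilon\|\hat\eta\|_{\mathbb H}=o_P(n^{-1/2})$.*

*(ii) $(\hat\eta-\eta_0,g)=(e,g)_n+o_P(n^{-1/2})$ for each fixed $g\in\mathbb H$.*

*(iii) $cnS_\theta=W_\theta+o_P(1)$ and $cm_\theta=(\hat\eta-f_\theta,g_\theta)+o_P(n^{-1/2})$.*

*(iv) $\Sigma_\theta=\tau^2\Gamma_\theta$ if $\kappa=0$, and $\kappa n\Sigma_\theta=W_\theta+o_P(1)$ if $\kappa=n^{-1/2}$.*

*Proof.* Let $h$ attain $D(b)$, and put $u=\eta_0-h$. Then $(u,k)=b\langle h,k\rangle$ for all $k\in\mathbb H$, so

$$\langle(T_n+\epsilon)(\hat\eta-h),k\rangle=(e,k)_n+(P_n-P)(uk)+(1-\epsilon/b)(u,k).$$

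Take $k=\hat\eta-h$ and apply Lemma 1. For both types of admissible interval,

$$\|\hat\eta-h\|_\epsilon\le2\zeta_n+2(1-a/b)D(b)^{1/2}=O_P(n^{-1/4}).$$

This gives the first part of (i). The second part follows from $\epsilon\|\hat\eta\|_{\mathbb H}\le\{bD(b)\}^{1/2}+b^{1/2}\|\hat\eta-h\|_\epsilon$.

The normal equation $(y-\hat\eta,g)_n=\epsilon\langle\hat\eta,g\rangle$ gives

$$(\hat\eta-\eta_0,g)-(e,g)_n=-\epsilon\langle\hat\eta,g\rangle-(P_n-P)\{g(\hat\eta-h)\}+(P_n-P)(gu).$$

The first term on the right is $o_P(n^{-1/2})$ by (i). The second is at most $\zeta_n\,O_P(n^{-1/4})$. The third has variance at most $\|g\|_\infty^2D(b)/n$. This proves (ii).

Next, $(T_n+\epsilon)(v_\theta-g_\theta)=(T-T_n)g_\theta-\epsilon g_\theta$. By Lemma 1, componentwise and for every $\epsilon\ge a$,

$$\|v_\theta-g_\theta\|_\epsilon\lesssim\zeta_n+\epsilon^{1/2}.\tag{A.5}$$

This gives the limit of $cnS_\theta$. Also $cm_\theta=(\hat\eta-f_\theta,g_\theta)+\epsilon\langle f_\theta,v_\theta\rangle$. The last term is $O(\epsilon+\epsilon^{1/2}\zeta_n)=o_P(n^{-1/2})$, which proves (iii).

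The first part of (iv) is immediate. For the second, note that $\kappa n\Sigma_\theta=\langle Tg_\theta,(T_n+c\epsilon/\kappa)^{-1}Tg_\theta^{\mathrm T}\rangle$. Apply (A.5) at the ridge parameter $c\epsilon/\kappa$, which exceeds $a$ and tends to zero. ∎

By (A.1), $r_\theta^{\mathrm T}Ar_\theta=y^{\mathrm T}Ay+n\epsilon\{\langle T_nBf_\theta,f_\theta\rangle-2\langle\hat\eta,f_\theta\rangle\}$. Hence Lemma 2(i) implies that, uniformly,

$$|r_\theta^{\mathrm T}Ar_\theta-r_{\theta'}^{\mathrm T}Ar_{\theta'}|\le o_P(\sqrt n)\,|\theta-\theta'| .\tag{A.6}$$

**Lemma 3.** *Let $\kappa\in\{0,n^{-1/2}\}$, and let $\theta_j$ be an interior critical point with nonsingular Hessian $V_j$. Put*

$$M_j=2^q(2\pi)^{(q-n)/2}\,\pi(\theta_j)\frac{(\det\Sigma_{\theta_j})^{1/2}}{|\det V_j|}\exp\Big\{-\frac\Lambda2-\frac{Q(\theta_j)}{2c}\Big\}.$$

*For any small enough fixed ball $U_j$ around $\theta_j$, uniformly over $\epsilon$ in an admissible interval,*

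$$\int_{U_j}\Big|\frac{p(\theta,y\mid\tau)}{M_j}-\frac{d\mathcal N_{jn}}{d\theta}\Big|\,d\theta=o_P(1).$$

*Moreover, uniformly over $\theta\in\Theta$,*

$$\frac{p(\theta,y\mid\tau)}{M_j}\le O_P(n^{q/2})\exp\Big\{-\frac{Q(\theta)-Q(\theta_j)}{2c}-\frac12m_\theta^{\mathrm T}S_\theta^{-1}m_\theta\Big\}.\tag{A.7}$$

*Proof.* The bound (A.7) follows from (A.2) and Lemma 2(iii)–(iv).

Put $t=\sqrt n(\theta-\theta_j)$ and $\Delta=\sqrt n\,(e,g_{\theta_j})_n=O_P(1)$. Since $(\eta_0-f_{\theta_j},g_{\theta_j})=0$, Lemma 2(ii) shows that the map $\theta\mapsto(\hat\eta-f_\theta,g_\theta)$ takes the value $\{\Delta+o_P(1)\}/\sqrt n$ at $\theta_j$. By Lemma 2(i), its Jacobian converges uniformly to $-\nabla^2L/2$. Therefore, for bounded $t$,

$$\sqrt n\,m_\theta=\Delta-V_jt/2+o_P(1).$$

If $U_j$ is small, we also have $\sqrt n\,|m_\theta|\ge c_0|t|-O_P(1)$ throughout $U_j$, for some $c_0>0$.

By the uniform law of large numbers, $n^{-1}\nabla|r_\theta|^2\to\nabla L$ uniformly. Also $|\nabla L(\theta)|\lesssim|\theta-\theta_j|$. Together with (A.6), this gives

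$$|Q(\theta)-Q(\theta_j)|\le o_P(1)\,(|t|+|t|^2).$$

Consequently, uniformly for bounded $t$, the function $n^{-q/2}p(\theta,y\mid\tau)/M_j$ equals

$$\{1+o_P(1)\}\,\frac{|\det V_j|}{2^q(2\pi)^{q/2}(\det W_{\theta_j})^{1/2}}\exp\Big\{-\tfrac12(\Delta-V_jt/2)^{\mathrm T}W_{\theta_j}^{-1}(\Delta-V_jt/2)\Big\}.$$

Apart from the factor $1+o_P(1)$, this is the density of $\mathcal N_{jn}$ in the variable $t$. By (A.7), the same function is at most $O_P(1)e^{-c_1|t|^2}$ on $U_j$ for some $c_1>0$, with probability tending to one. Integration completes the proof. ∎

**Lemma 4.** *Under the conditions of Lemma 3, uniformly in $\epsilon$ and $\theta$,*

$$\mathbb E\big(\|\eta-\eta_0\|^2\mid\theta,\tau,\mathcal D_n\big)=O_P\big\{a^{-\gamma}/n+D(b)+b+|\theta-\theta_j|^2\big\}.$$

*Proof.* Conditioning on $Z_\theta=0$ reduces the covariance of $\delta$. By (A.4), the integrated posterior variance is therefore $O(\epsilon^{-\gamma}/n)$. The conditional mean of $\eta=f_\theta+\delta$ is

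$$\hat\eta+\epsilon Bf_\theta-(\kappa/c)\,d_\theta-v_\theta^{\mathrm T}(cnS_\theta)^{-1}m_\theta .$$

By (A.4), $\|\epsilon Bf_\theta\|^2\le2\epsilon^2\langle f_\theta,Bf_\theta\rangle\lesssim\epsilon$. The norms $\|d_\theta\|$ and $\|v_\theta\|$ are $O_P(1)$, and $|m_\theta|=O_P(|\theta-\theta_j|+n^{-1/2})$. Now apply Lemma 2(i). ∎

**Lemma 5.** *Let $[a,b]$ be admissible with $na\gtrsim1$, and let $k\in\mathbb H$. Uniformly over $\epsilon\in[a,b]$,*

$$k^{\mathrm T}Ak=n\epsilon\{\|k\|_{\mathbb H}^2+o_P(1)\},\qquad e^{\mathrm T}Ak=n\epsilon\cdot o_P(1).$$

*The first statement is also uniform over $k$ in compact subsets of $\mathbb H$.*

*Proof.* Put $\omega(\epsilon)=\epsilon\langle k,(T+\epsilon)^{-1}k\rangle\le\|k\|_{\mathbb H}^2$. Since $T$ is injective, $\omega(\epsilon)\to0$ as $\epsilon\to0$, uniformly over compact sets of $k$. The first claim follows from (A.1) and the bound $0\le\|k\|_{\mathbb H}^2-\langle T_nBk,k\rangle\le2\omega(\epsilon)$.

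For the second claim, work conditionally on a design satisfying (A.4). The derivative of $\langle\hat e,k\rangle$ with respect to $\epsilon$ is centered, with variance

$$n^{-1}\langle k,B^2T_nB^2k\rangle\le2n^{-1}\epsilon^{-3}\omega(\epsilon).$$

Since $\langle\hat e,k\rangle\to0$ as $\epsilon\to\infty$,

$$\mathbb E\sup_{\epsilon\ge a}|\langle\hat e,k\rangle|\lesssim(na)^{-1/2}\int_1^\infty t^{-3/2}\omega(at)^{1/2}\,dt\to0 .$$

The claim follows from (A.1). ∎

## B Proofs of Theorem 1 and Corollary 1

**Proof of Theorem 1.** The single point $\epsilon=1/(n\tau^2)$ is admissible. Choose disjoint balls $U_j$ as in Lemma 3. Outside their union, $|\nabla L|$ is bounded away from zero, so $m_\theta^{\mathrm T}S_\theta^{-1}m_\theta\gtrsim n$ by Lemma 2. By (A.6) and (A.7), the integral of $p(\theta,y\mid\tau)$ over this region is $o_P(M_1)$.

Lemma 3 now gives the mixture approximation with weights proportional to $M_j$. This argument is uniform over every admissible interval, a fact we use again in Appendix C.

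We have $\Sigma_{\theta_j}=\tau^2\Gamma_{\theta_j}$. By (A.1) and Lemma 5,

$$Q(\theta_j)=y^{\mathrm T}Ay-\tau^{-2}\|\hat\eta\|_{\mathbb H}^2+\tau^{-2}\|\hat\eta-f_{\theta_j}\|_{\mathbb H}^2+o_P(1).$$

The first two terms do not depend on $j$, so we obtain the stated weights.

If $\eta_0\in\mathbb H$, write $r_{\theta_j}=e+(\eta_0-f_{\theta_j})(X)$. Lemma 5 gives

$$Q(\theta_j)=e^{\mathrm T}Ae+\tau^{-2}\big\{\|\eta_0-f_{\theta_j}\|_{\mathbb H}^2+o_P(1)\big\}.\tag{B.1}$$

This proves the last assertion. ∎

**Proof of Corollary 1.** Let $P_E$ be the $L_2$ projection onto $E$. If the model is affine, the components of $g_\theta$ form a basis of $E$ for every $\theta$. By Lemma 2, uniformly in $\theta$,

$$n^{-1}m_\theta^{\mathrm T}S_\theta^{-1}m_\theta\to\|P_E(\eta_0-f_\theta)\|^2=L(\theta)-\text{constant}.$$

By (A.2) and (A.6), the posterior density is proportional to $\exp[-n\{L(\theta)+o_P(1)\}/2]$. Consistency follows.

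Now let the model be non-affine. We first show that, at some interior point $\theta'$ and in some direction $\xi$, the second derivative $\partial_\xi^2f_{\theta'}$ lies outside the span of $g_{\theta'}$. Suppose not. Then for every $h\in L_2(\mu)$, the vector $(h,g_\theta)$ solves a homogeneous linear differential equation along each line segment. If it vanishes at one point, it therefore vanishes everywhere. So the span of $g_\theta$ is constant and $\dim E=q$, a contradiction.

Let $u\in\mathbb H\setminus\{0\}$ be the component of $\partial_\xi^2f_{\theta'}$ that is $L_2$-orthogonal to $g_{\theta'}$. For the system $\eta_1=f_{\theta'}+tu$, the point $\theta'$ is critical, with second derivative $2\xi^{\mathrm T}W_{\theta'}\xi-2t\|u\|^2$ in the direction $\xi$. The determinant of the Hessian is a nonzero polynomial in $t$. For large $t$, the point $\theta'$ is thus a nondegenerate critical point and not a minimizer. Such a point persists under small perturbations of $\eta_1$.

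It remains to perturb $\eta_1$ into a regular system. By compactness, there are $h_1,\dots,h_N\in\mathbb H$ such that the matrix with columns $(h_k,g_\theta)$ has rank $q$ for all $\theta$ near $\Theta$. The set

$$\Big\{(\theta,z):\Big(\eta_1+\sum_kz_kh_k-f_\theta,\ g_\theta\Big)=0\Big\}$$

is then a $C^1$ manifold of dimension $N$, and its part over $\partial\Theta$ is a null set. Apply Sard's theorem to its projection onto $z\in\mathbb R^N$. For almost every small $z$, the system $\eta_1+\sum_kz_kh_k$ is regular.

Regularity is an open condition. Hence there is a nonempty open set of regular $\eta_0\in\mathbb H$ that have a non-minimizing critical point. By Theorem 1, that point has positive limiting weight. ∎

## C Proof of Theorem 2

Put $a=1/(n\bar\tau^2)$ and $b=n^{-1/2}/\log n$. The interval $[a,b]$ is admissible, because $D(b)\le b\|\eta_0\|_{\mathbb H}^2$. Let $p_\tau^0$ be the density of $\mathrm N(0,I+\tau^2K)$ evaluated at $e$, including the case $\tau=0$.

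By the proof of Theorem 1 and (B.1), uniformly over $\epsilon\in[a,b]$, we have $p(y\mid\tau)=\{1+o_P(1)\}\sum_jM_j$ with

$$M_j=C_j\,\tau^q\,p_\tau^0\,\exp\Big\{-\frac{\|\eta_0-f_{\theta_j}\|_{\mathbb H}^2+o_P(1)}{2\tau^2}\Big\}.\tag{C.1}$$

Here the $C_j$ are positive constants.

**Step 1: the region $\epsilon>b$ is negligible.** At $\epsilon=b$, taking conditional expectations and using (A.4) gives

$$e^{\mathrm T}(I-A)e=O_P(b^{-\gamma}),\qquad\|\hat e\|_{\mathbb H}^2=O_P(b^{-1-\gamma}/n)=o_P(1).$$

By (A.1) and Lemma 5, uniformly in $\theta$,

$$Q(\theta)\ge|e|^2-O_P(b^{-\gamma})+nb\,\{\|\eta_0-f_\theta\|_{\mathbb H}^2-o_P(1)\}.$$

Since $\eta_0$ is not in the model, the right side exceeds $|e|^2+c_0\sqrt n/\log n$ for some $c_0>0$, with probability tending to one. Moreover, $Q$ is increasing in $\epsilon$. By (A.2) and (A.3),

$$\sup_{\epsilon>b}p(y\mid\tau)\le p_0^0\exp\{-c_0\sqrt n/(3\log n)\}.$$

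For comparison, take $\tau\in[n^{-1/6}/2,\,n^{-1/6}]$. There $\epsilon\asymp n^{-2/3}$ and $p_\tau^0\ge p_0^0e^{-\Lambda/2}$, with $\Lambda\lesssim n^{1/3}$. By (C.1) and the condition on $\rho$, this range contributes at least $p_0^0\exp(-Cn^{1/3})$ to the marginal likelihood. This proves Step 1.

**Step 2: the posterior of $\tau$ tends to zero.** Fix a small $t>0$. By (C.1), the ratio $p(y\mid\tau)/p_\tau^0$ is bounded above and below by positive constants for $\tau\in[t/4,\bar\tau]$, with probability tending to one.

Take $\tau\ge t$ and $\tau'\in[t/4,t/2]$. Put $s_i=1+n\tau^2\nu_i$ and $s_i'=1+n\tau'^2\nu_i$. A Gaussian integral gives

$$\mathbb E\big(p^0_\tau/p^0_{\tau'}\mid X\big)=\prod_i\big\{1+(s_i/s_i'-1)(1-1/s_i')\big\}^{-1/2}.$$

Each expression in braces is at least $1$, and it is at least $7/4$ when $n\nu_it^2\ge16$. The number of such indices tends to infinity, by (A.4) and because $T$ has infinite rank. Hence the expectation tends to zero in probability, uniformly in $(\tau,\tau')$.

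Let $\rho'$ be the normalized restriction of $\rho$ to $[t/4,t/2]$. By Jensen's inequality,

$$\frac{\int_{\tau\ge t}p_\tau^0\,d\rho(\tau)}{\int p^0_{\tau'}\,d\rho'(\tau')}\le\iint_{\tau\ge t}\frac{p_\tau^0}{p_{\tau'}^0}\,d\rho(\tau)\,d\rho'(\tau')=o_P(1).$$

Therefore $\Pi(\tau\ge t\mid\mathcal D_n)\to0$ in probability.

**Step 3: selection.** For $\tau<t$ and $\epsilon\le b$, (C.1) gives $M_j/M_{j^\circ}\le Ce^{-c_1/t^2}$ for all $j\ne j^\circ$, with probability tending to one. The constants $C$ and $c_1>0$ do not depend on $t$. Integrate the uniform mixture approximation over the posterior of $\tau$, and then let $t\to0$. ∎

## D Proof of Theorem 3

Suppose that (i) fails. We work under the joint law of the parameters and the data, with $\eta=f_\theta+\delta$. Define

$$R_\eta(\vartheta)=\|\eta-f_\vartheta\|^2-\min_{\vartheta'}\|\eta-f_{\vartheta'}\|^2,\qquad R_n(\vartheta)=n^{-1}\Big\{|r_\vartheta|^2-\min_{\vartheta'}|r_{\vartheta'}|^2\Big\}.$$

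By the uniform law of large numbers, $\sup_\vartheta|R_n(\vartheta)-R_\eta(\vartheta)|\to0$ almost surely. The function $R_n$ depends only on the data, so for $t>0$,

$$\Pr\{R_n(\theta)>t\}=\mathbb E\big[\Pi\{\vartheta:R_n(\vartheta)>t\mid\mathcal D_n\}\big].$$

The posterior is consistent at prior-almost every $\eta$, so the right side tends to zero by bounded convergence. The lower limit of the left side is at least $\Pr\{R_\eta(\theta)>t\}$. Hence $R_\eta(\theta)=0$ almost surely, which means that

$$2(\delta,f_\vartheta-f_\theta)\le\|f_\vartheta-f_\theta\|^2\quad\text{for all }\vartheta\in\Theta .$$

Given $(\theta,\zeta)$, the left side is a centered Gaussian variable and the right side is a constant. The left side must therefore vanish almost surely. Letting $\vartheta$ run through a countable dense set gives $P_E\delta=0$ almost surely.

The prior of $\eta$, and with it every posterior, is thus carried by

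$$F=\{\eta:\ P_E\eta\in\{P_Ef_\vartheta:\vartheta\in\Theta\}\}.$$

The set $\{P_Ef_\vartheta:\vartheta\in\Theta\}$ is a compact Lipschitz image of a subset of $\mathbb R^q$. It has empty interior in $E$, because $\dim E>q$. Hence $F$ is closed and nowhere dense, and (ii) holds on its complement. ∎

## E Proof of Theorem 4

**Part (a).** Let $U_*$ be a ball around $\theta_*$ as in Lemma 3. Outside $U_*$ we have $L(\theta)-L(\theta_*)\ge c_0>0$. The uniform law of large numbers and (A.6) give

$$Q(\theta)-Q(\theta_*)\ge\sqrt n\,\{c_0-o_P(1)\}\quad\text{outside }U_* .$$

By (A.7), this region contributes $o_P(M_*)$. Lemma 3 therefore gives (3.1) conditionally on $\tau$, together with $p(y\mid\tau)=\{1+o_P(1)\}M_*$. Both conclusions hold uniformly over any admissible interval.

For fixed $\tau$, the interval is a single point of order $1/n$. Consistency for $\eta$ then follows from (3.1), Lemma 4 and Markov's inequality.

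**Part (b).** We use two standard facts about $\mathbb H=H^{\alpha+p/2}$.

- The eigenvalues of $T$ satisfy $\lambda_i\asymp i^{-1/\gamma}$ (Edmunds and Triebel, 1996).
- We have $D(\epsilon)\lesssim\epsilon^{2\beta/(2\alpha+p)}$. To see this, extend $\eta_0$ to $\mathbb R^p$ and truncate its Fourier transform at frequency $\epsilon^{-1/(2\alpha+p)}$.

Put $k_n=n^{p/(2\beta+p)}$, so that $\log n\ll k_n\ll\sqrt n$. For large $n$, the grid contains a point $\epsilon_\circ\asymp n^{-(2\alpha+p)/(2\beta+p)}$, at which $nD(\epsilon_\circ)+\epsilon_\circ^{-\gamma}\lesssim k_n$. The upper end of the grid was chosen so that

$$\max_{\epsilon\in\mathcal G_n}n\epsilon\le k_n,\qquad\sum_{\epsilon\in\mathcal G_n}n\epsilon^{1-\gamma}\lesssim k_n^2 .\tag{E.1}$$

Lemma 1 applies at the lower end of the grid, and we work on the event (A.4). Define

$$G(\epsilon)=\eta_0^{\mathrm T}A\eta_0+\epsilon^{-\gamma},\qquad J(\epsilon)=\Lambda+(y^{\mathrm T}Ay-|e|^2)/c .$$

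**Step 1: a lower bound for $J$.** Let $A_i=\epsilon/(\nu_i+\epsilon)$ be the eigenvalues of $A$. Let $\vartheta_i$ and $z_i$ be the corresponding coordinates of $\eta_0(X)$ and $e$. Put $s_i=c/(\kappa+A_i)\ge1$ and $t_i=(1+1/s_i)/2\ge A_i$. Then

$$J=\sum_i\big[\log s_i+\{A_i(\vartheta_i+z_i)^2-z_i^2\}/c\big].$$

Integrating over the standard normal variables $z_i$ gives

$$\mathbb E(e^{-J/4}\mid X)=\prod_i\Big(\frac{2\sqrt{s_i}}{1+s_i}\Big)^{1/2}\exp\Big\{-\frac{A_i\vartheta_i^2}{4c}+\frac{A_i^2\vartheta_i^2}{8c^2t_i}\Big\}\le e^{-\eta_0^{\mathrm T}A\eta_0/(8c)}\prod_i\Big(\frac{2\sqrt{s_i}}{1+s_i}\Big)^{1/2}.$$

Every factor in the last product is at most one. By (A.4) and the min–max principle, $\lambda_i\ge3\epsilon$ implies $\nu_i\ge\epsilon$, and hence $s_i\ge4/3$. The number of such indices is of order $\epsilon^{-\gamma}$. Thus $\mathbb E(e^{-J/4}\mid X)\le e^{-c_1G}$ for some $c_1>0$.

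The grid has $O(\log n)$ points. By Markov's inequality, with probability tending to one,

$$J(\epsilon)\ge4c_1G(\epsilon)-4\log n\quad\text{for all }\epsilon\in\mathcal G_n .\tag{E.2}$$

**Step 2: the terms involving the computer model.** By (A.1) and (E.1), $f_\theta^{\mathrm T}Af_\theta\lesssim k_n$. Next,

$$|e^{\mathrm T}Af_\theta|^2\le\|f_\theta\|_{\mathbb H}^2\;e^{\mathrm T}AKAe,\qquad\operatorname{tr}(AKA)\le n\epsilon\operatorname{tr}(T_nB)\lesssim n\epsilon^{1-\gamma}.$$

Sum the conditional expectations over the grid and use (E.1). Treating $\eta_0^{\mathrm T}Af_\theta$ by the Cauchy–Schwarz inequality, we obtain, uniformly on $\mathcal G_n$,

$$\sup_\theta|y^{\mathrm T}Af_\theta|\le C\{k_nG(\epsilon)\}^{1/2}+O_P(k_n)\le c_1G(\epsilon)+O_P(k_n).\tag{E.3}$$

**Step 3: comparison of marginal likelihoods.** Let $\ell=\min_\theta|r_\theta|^2$, and put $R=(2\pi)^{-n/2}\exp\{-(\kappa\ell+|e|^2)/(2c)\}$. Since $Q(\theta)\ge\kappa\ell+y^{\mathrm T}Ay-2|y^{\mathrm T}Af_\theta|$, the bounds (A.2), (A.3), (E.2) and (E.3) give

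$$p(y\mid\tau)\le R\exp\{-c_1G(\epsilon)+O_P(k_n)\}\quad\text{uniformly on }\mathcal G_n .$$

At $\epsilon_\circ$, (A.1) gives $\mathbb E(\eta_0^{\mathrm T}A\eta_0)\le nD(\epsilon_\circ)$, so $G(\epsilon_\circ)=O_P(k_n)$. We also have $\Lambda\lesssim k_n$ and $e^{\mathrm T}Ae\le|e|^2$, and $e^{\mathrm T}A\eta_0$ has conditional variance at most $\eta_0^{\mathrm T}A\eta_0$. Hence $J(\epsilon_\circ)\le O_P(k_n)$.

Furthermore, $|r_{\theta_*}|^2-\ell=O_P(1)$. Indeed, the least squares estimator is consistent, the gradient of $|r_\theta|^2$ at $\theta_*$ is $O_P(\sqrt n)$, and its Hessian near $\theta_*$ is bounded below by a multiple of $n$.

The single point $\epsilon_\circ$ is admissible. By part (a), Lemma 2(iv) and (E.3), the marginal likelihood there is at least $R\exp\{-O_P(k_n)\}$.

Fix $\iota>0$. It follows that, for some constant $M$ and with probability at least $1-\iota$ for large $n$, the posterior mass of $\{\epsilon:G(\epsilon)>Mk_n\}$ is at most $e^{-k_n}$.

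**Step 4: the remaining grid points lie in an admissible interval.** Suppose $G(\epsilon)\le Mk_n$. Then $\epsilon\ge a:=(Mk_n)^{-1/\gamma}$. We claim that also $D(\epsilon)=O_P(k_n/n)$, uniformly over such $\epsilon$. This is clear when $\epsilon\le\epsilon_\circ$.

For $\epsilon>\epsilon_\circ$, let $h_\circ$ attain $D(\epsilon_\circ)$, and let $h$ attain the minimum in (A.1) for $z=\eta_0(X)$. By (A.4),

$$\|h-h_\circ\|^2\le2\|h-h_\circ\|_n^2+2\epsilon_\circ\|h-h_\circ\|_{\mathbb H}^2\lesssim G(\epsilon)/n+\|\eta_0-h_\circ\|_n^2+D(\epsilon_\circ)=O_P(k_n/n).$$

Since $D(\epsilon)\le\|\eta_0-h\|^2+\epsilon\|h\|_{\mathbb H}^2$, the claim follows.

Thus, for some constant $M'$ and with probability at least $1-2\iota$, the posterior of $\epsilon$ concentrates on $[a,b]$, where $b$ is the largest grid point with $D(b)\le M'k_n/n$. This interval is deterministic and admissible, and it satisfies

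$$a^{-\gamma}/n+D(b)+b\lesssim k_n/n=n^{-2\beta/(2\beta+p)}.$$

Integrating the uniform conclusion of part (a) over the posterior of $\epsilon$ gives (3.1). Lemma 4 and Markov's inequality then give the contraction rate. Since $\iota$ is arbitrary, the proof is complete. ∎
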